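\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Po}{\mathrm{P}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\QCPH}{\mathrm{QCPH}}
\newcommand{\QPH}{\mathrm{QPH}}
\newcommand{\QCMA}{\mathrm{QCMA}}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\QCSi}{\mathrm{QC}\Sigma}
\newcommand{\QCPi}{\mathrm{QC}\Pi}
\newcommand{\QSi}{\mathrm{Q}\Sigma}
\newcommand{\QPi}{\mathrm{Q}\Pi}
\newcommand{\Bpoly}{\mathrm{BQP}_{/\mathrm{mpoly}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}

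\title{\bf A short proof of the quantum-classical Toda theorem,\\ with two companion results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gharibian, Santha, Sikora, Sundaram and Yirka proved that the quantum-classical polynomial hierarchy satisfies $\QCPH\subseteq\Po^{\PP^{\PP}}$. Their argument ends with an appeal to the relativized form of Toda's theorem. We prove the containment from the definitions in about a page, reading the answer from the low-order bits of one explicit sum. The proof uses no form of Toda's theorem, no witness isolation, no error reduction and no special gate set, and it tolerates an exponentially small promise gap. We also shorten the proofs of their two other headline results: we obtain $\QSi_3\subseteq\NEXP$ without solving a semidefinite program, and the Karp--Lipton theorem for $\QCPH$ by a direct prefix search.
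\end{abstract}

\section{Introduction}

Toda's theorem~\cite{Tod91} says that exact counting can simulate any constant number of alternating quantifiers: $\PH\subseteq\Po^{\PP}$. Gharibian, Santha, Sikora, Sundaram and Yirka~\cite{GSSSY} asked what happens when the quantifiers are followed by a quantum verifier. They introduced two hierarchies, $\QCPH$ with classical proofs and $\QPH$ with unentangled quantum proofs, and used them to study $\QMA(2)$. Their first and main theorem is an analogue of Toda's theorem for $\QCPH$. Our aim is to give it a proof that is short even when everything it depends on is counted.

\subsection{Results, techniques, and discussion}

Formal definitions are in Section~\ref{sec:prelim}. We group the results under three headings. The statements are known, and our contribution is the proofs.

\paragraph{1. Toda's theorem for $\QCPH$.}

\begin{theorem}[Main theorem; \cite{GSSSY}]\label{thm:toda}
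$\QCPH\subseteq\Po^{\PP^{\PP}}$. The containment also holds when the promise gap is only $2^{-\poly(n)}$.
\end{theorem}

We view the quantifiers as a tree of NOR gates whose leaves are $\PP$ questions. Each gate has exponentially many inputs, but only needs to know whether its set of true inputs is empty. We compress this set to a short vector over $\F_2$ by one rule: the vectors $v_0,v_1$ of its two halves are merged into $v_0+Rv_1$, for a random matrix $R$. This rule is linear, so it costs only a sum, and it sends a nonzero pair to zero with exponentially small probability. Hence a single list of matrices serves every gate of the tree. The whole simulation then consists of two formulas, (\ref{eq:gate}) and (\ref{eq:sum}) below.

What does this save? The proof in~\cite{GSSSY} fixes a gate set with rational acceptance probabilities, finds those probabilities by binary search using $\mathrm{PQP}=\PP$, converts quantifiers to oracles, and invokes Toda's theorem relative to $\PP$. The last step holds most of the difficulty. Fortnow's simplified proof of it~\cite{For09} rests on relativized forms of three theorems: Valiant--Vazirani isolation~\cite{VV86}, the Papadimitriou--Zachos theorem $\oplus\Po^{\oplus\Po}=\oplus\Po$, and Zachos's theorem that $\mathrm{NP}\subseteq\mathrm{BPP}$ implies $\PH\subseteq\mathrm{BPP}$. We keep the outline of passing from thresholds to parities to a count, but need none of these tools. The only probabilistic reasoning left is Lemma~\ref{lem:hash} and one union bound.

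\paragraph{2. $\QSi_3$ versus $\NEXP$.}

\begin{theorem}[\cite{GSSSY}]\label{thm:nexp}
Suppose $c-s\ge 2^{-2^{r(n)}}$ for a polynomial $r$, where $c,s$ are computable in exponential time. Then $\QSi_3(c,s)\subseteq\NEXP$ and $\QPi_3(c,s)\subseteq\mathrm{co}\text{-}\NEXP$.
\end{theorem}

The original proof guesses the first state and applies the ellipsoid method to what remains. By the minimax theorem, the third state can be guessed along with the first. The universal quantifier then says that one matrix is positive semidefinite, and we guess a square root of that matrix. Verification is matrix multiplication.

Since $\QMA(2)\subseteq\QSi_3$, Theorems~\ref{thm:toda} and~\ref{thm:nexp} give both applications of~\cite{GSSSY}. If $\QCPH=\QPH$ then $\QMA(2)\subseteq\Po^{\PP^{\PP}}$, and if $\QMA(2)\ne\QSi_3$ then $\QMA(2)\neq\NEXP$.

\paragraph{3. The Karp--Lipton theorem for $\QCPH$.}

\begin{theorem}[\cite{AGKR24}]\label{thm:kl}
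If $\QCMA\subseteq\Bpoly$, then $\QCPi_2=\QCSi_2$.
\end{theorem}

This implies the version in~\cite{GSSSY}, whose hypothesis concerns the larger class Precise-$\QCMA$. The proof of Agarwal, Gharibian, Koppula and Rudolph~\cite{AGKR24} combines quantum witness isolation with a one-query search-to-decision reduction. We follow Karp and Lipton~\cite{KL80} and find a witness bit by bit, lowering the target acceptance probability slightly at each step.

\subsection{Related work}

Miloschewsky, Podder and Rudolph~\cite{MPR26} recently proved the stronger bound $\QCPH\subseteq\mathrm{BP}\cdot\PP$, which we do not recover. Theirs is a four-part argument through isolation and an unambiguous hierarchy with promise oracles. Fortnow~\cite{For26} recently gave another proof of the first half of Toda's theorem, based on correlation bounds for polynomials.

The ideas behind Section~\ref{sec:toda} have the following sources. Lemma~\ref{lem:leaf} is the path-sum argument of~\cite{ADH97}, and takes the place of the Cleaning Lemma of~\cite{GSSSY}. Writing NOR as a product of random parities is due to Razborov~\cite{Raz87} and Smolensky~\cite{Smo87}, and the circuit view of Toda's theorem appears in~\cite{KVVY93}. The closest earlier works are those that replace a unique witness by an odd number of witnesses~\cite{NN93,NRS95,Gup98,MR08}; see~\cite{FY25} for a recent account. Those constructions give a constant success probability per trial. We use instead a linear form of Wegman--Carter tree hashing~\cite{WC81}, which has exponentially small error at once and needs no extension fields or character sums. Lifting a parity to a large power of two is Toda's idea. The closed form $(1+a^K)^K$ is not ours either; we recall it from expositions of his theorem.

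For Section~\ref{sec:nexp}, the minimax theorem is already applied to $\QSi_2$ in~\cite{GSSSY}, following an observation of Menda, Nishimura and Watrous. Grewal and Yirka~\cite{GY24} use it to exchange inner quantifiers in an entangled hierarchy. The decreasing thresholds of Section~\ref{sec:kl} follow Goldreich's search-to-decision reduction for promise-BPP~\cite{Gol11}. A related approximate search for $\QCMA$ witnesses appears in an oracle construction of Cakan~\cite{Cak26}.

\subsection{Open questions}

Whether $\QCPH\subseteq\Po^{\PP}$ is asked in~\cite{AGKR24,MPR26}. Our proof does not settle this, since it spends one level of counting on making the leaves Boolean. We also do not reprove the bound $\QSi_2\subseteq\mathrm{EXP}$ of~\cite{GSSSY} for doubly exponentially small gaps, because our certificate is guessed. Does that bound have an equally elementary proof?

\paragraph{Organization:} Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:toda}, \ref{sec:nexp} and~\ref{sec:kl} prove the three theorems and can be read independently.

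\section{Definitions and preliminaries}\label{sec:prelim}

A promise problem $A=(A_{\rm yes},A_{\rm no})$ belongs to a class of languages if some language in the class contains $A_{\rm yes}$ and avoids $A_{\rm no}$. A \emph{verifier} is a polynomial-time uniform family of circuits of one- and two-qubit gates, with one measured output qubit. Gate entries are computable to $b$ bits in time $\poly(n,b)$, where $n=|x|$ is the input length. So are the parameters $c(n),s(n)\in[0,1]$, except in Theorem~\ref{thm:nexp}, where time $2^{\poly(n)}\poly(b)$ is allowed.

\begin{definition}
We say $A\in\QCSi_d(c,s)$ if there are a polynomial $m=m(n)\geq1$ and a verifier, accepting $x$ with proofs $y_1,\dots,y_d\in\bits^m$ with probability $p(x,y_1,\dots,y_d)$, such that
\[
\max_{y_1}\,\min_{y_2}\,\max_{y_3}\cdots\; p(x,y_1,\dots,y_d)
\]
is at least $c$ for $x\in A_{\rm yes}$ and at most $s$ for $x\in A_{\rm no}$. For $\QSi_d(c,s)$, the proofs are $m$-qubit density operators, supplied in tensor product. For $\QCPi_d(c,s)$ and $\QPi_d(c,s)$, the alternation begins with a minimum.
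\end{definition}

Omitting $(c,s)$ means taking the union over $c-s\ge1/\poly(n)$. Then $\QCMA=\QCSi_1$, $\QCPH=\bigcup_d\QCSi_d$ and $\QPH=\bigcup_d\QSi_d$. Flipping the output qubit shows that each $\Pi$ class consists of the complements of the corresponding $\Sigma$ class, with the same gap. The class $\Bpoly$ consists of the promise problems decided with bounded error by non-uniform polynomial-size quantum circuits.

A language is in $\PP$ if some polynomial-time probabilistic machine accepts exactly its members with probability greater than $1/2$. A function is in $\#\Po^L$ if it counts the accepting paths of a polynomial-time nondeterministic machine with oracle $L$. We use only the following two standard properties.

\begin{fact}\label{fact:count}
Let $L$ be any language.
\begin{enumerate}
\item $\#\Po^L$ contains the indicator of every $\Po^L$ predicate. It is closed under uniform sums over all strings of a polynomial length, and under uniform products of polynomially many factors.
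\item Every $N\in\#\Po^L$ is computable in polynomial time with a $\PP^L$ oracle.
\end{enumerate}
\end{fact}

\begin{proof}
For a sum, guess the index. For a product, run the machines in succession and accept if all accept. For (2), pad the machine to have $2^\ell$ paths. Given $0\le z\le2^\ell$, toss a coin. On heads follow a random path, and on tails accept with probability $1-z/2^\ell$. This accepts with probability greater than $1/2$ exactly when $N(x)>z$, so binary search finds $N(x)$.
\end{proof}

\section{The quantum-classical Toda theorem}\label{sec:toda}

Fix $A\in\QCSi_d(c,s)$ with $c-s\ge2^{-\poly(n)}$, and a verifier for it.

\subsection{Two lemmas}

\begin{lemma}\label{lem:leaf}
Some $L\in\PP$ contains every tuple $(x,y_1,\dots,y_d)$ with $p\ge c$, and none with $p\le s$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_T$ be the gates and $\Pi$ the accepting projector. Then $p$ is a diagonal entry of $U_1^\dagger\cdots U_T^\dagger\Pi U_T\cdots U_1$. Expand this matrix product and take real parts. This writes $p-(c+s)/2$ as a sum of $2^{\poly(n)}$ terms in $[-1,1]$, each computable to polynomially many bits in polynomial time. Pad with zeros so that the terms are indexed by strings $z$ of one length. Round them to dyadic numbers $w_z\in[-1,1]$, with total error less than $(c-s)/2$. Then $\sum_zw_z$ is positive if $p\ge c$ and negative if $p\le s$. A machine that picks $z$ uniformly and accepts with probability $(1+w_z)/2$ defines the required language.
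\end{proof}

Let $R=(R_1,\dots,R_m)$ be a list of $k\times k$ matrices over $\F_2$, and fix a nonzero $e\in\F_2^k$. For $y\in\bits^m$ with bits $y^{(1)},\dots,y^{(m)}$, and for $S\subseteq\bits^m$, put
\[
h(y)=R_1^{\,y^{(1)}}\cdots R_m^{\,y^{(m)}}e,\qquad h(S)=\sum_{y\in S}h(y)\in\F_2^k .
\]

\begin{lemma}\label{lem:hash}
If $S$ is nonempty and $R$ is uniformly random, then $\Pr[h(S)=0]\le m2^{-k}$.
\end{lemma}

\begin{proof}
Induct on $m$. For $m=0$ we have $h(S)=e\neq0$. Otherwise, splitting $S$ by the first bit gives $h(S)=v_0+R_1v_1$, where $v_0,v_1$ are the hashes of the two sets of suffixes under $R_2,\dots,R_m$. One of these sets is nonempty, so $v_0=v_1=0$ has probability at most $(m-1)2^{-k}$. Fix any other outcome. If $v_1=0$, then $h(S)=v_0\ne0$. If $v_1\ne0$, then $R_1v_1$ is uniform, so $h(S)=0$ with probability $2^{-k}$.
\end{proof}

\subsection{Bounding the power of $\QCPH$}

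\begin{proof}[Proof of Theorem~\ref{thm:toda}]
By adding an ignored proof, assume $d$ is even. Fix $x$, and consider the tree whose nodes are the tuples $u=(y_1,\dots,y_j)$ with $0\le j\le d$. Give a leaf the value $t(u)=1$ if $(x,u)\notin L$, and $t(u)=0$ otherwise. Give an inner node the NOR of its children: $t(u)=1$ exactly when
\[
S_u=\{y\in\bits^m: t(u,y)=1\}
\]
is empty. Two layers of NOR express $\forall\exists$. So the root $\varepsilon$ has value $1$ exactly when $\forall y_1\exists y_2\cdots\exists y_d\ (x,y_1,\dots,y_d)\notin L$. By Lemma~\ref{lem:leaf}, $t(\varepsilon)=0$ for $x\in A_{\rm yes}$ and $t(\varepsilon)=1$ for $x\in A_{\rm no}$.

\medskip\noindent\emph{From the tree to a parity.}
Take $k=(d+1)m+2$. Call $R$ \emph{good} if $h(S_u)\ne0$ for every nonempty $S_u$. These sets do not depend on $R$, and there are fewer than $2^{dm}$ of them. By Lemma~\ref{lem:hash}, the fraction of $R$ that are not good is at most $2^{dm}m2^{-k}<1/4$.

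Read the coordinates $h(y)_i$ as the integers $0$ and $1$. Define nonnegative integers by $a_R(u)=t(u)$ at the leaves and, at the inner nodes,
\begin{equation}\label{eq:gate}
a_R(u)=\prod_{i=1}^k\Bigl(1+\sum_{y\in\bits^m}h(y)_i\;a_R(u,y)\Bigr).
\end{equation}
For good $R$, we have $a_R(u)\equiv t(u)\pmod 2$ at every node. Indeed, if this holds for the children of $u$, then the $i$th sum is congruent to $h(S_u)_i$. The product is therefore odd exactly when $h(S_u)=0$, that is, when $S_u$ is empty.

Consequently $a_R(\varepsilon)$ is even for more than $3/4$ of all $R$ if $x\in A_{\rm yes}$, and for fewer than $1/4$ if $x\in A_{\rm no}$.

\medskip\noindent\emph{From the parities to one count.}
Let $K=mk^2+1$, so that there are $2^{K-1}$ lists $R$, and put
\begin{equation}\label{eq:sum}
N(x)=\sum_R\bigl(1+a_R(\varepsilon)^K\bigr)^K .
\end{equation}
If $a$ is even, then $2^K$ divides $a^K$, so $(1+a^K)^K\equiv1\pmod{2^K}$. If $a$ is odd, then $1+a^K$ is even, so $(1+a^K)^K\equiv0\pmod{2^K}$. Hence $N(x)\bmod2^K$ is exactly the number of $R$ for which $a_R(\varepsilon)$ is even. We accept if it exceeds $2^{K-2}$.

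Finally, (\ref{eq:gate}) and (\ref{eq:sum}) build $N$ from $\Po^L$ predicates by a constant number of nested sums and polynomial-length products. By Fact~\ref{fact:count}, $N$ is in $\#\Po^L$ and can be computed in polynomial time with a $\PP^L$ oracle. Since $L\in\PP$, we get $A\in\Po^{\PP^{\PP}}$.
\end{proof}

\begin{remark}
For a deterministic classical verifier we can take $L\in\Po$, and the same argument proves Toda's theorem itself.
\end{remark}

\section{Bounding the complexity of $\QSi_3$}\label{sec:nexp}

We use the minimax theorem~\cite{Sio58} in the following form. If $f$ is a real bilinear function and $P,Q$ are nonempty compact convex sets in finite-dimensional real spaces, then $\min_{\sigma\in P}\max_{\tau\in Q}f(\sigma,\tau)=\max_{\tau\in Q}\min_{\sigma\in P}f(\sigma,\tau)$.

\begin{proof}[Proof of Theorem~\ref{thm:nexp}]
By complementation, it suffices to treat $\QSi_3(c,s)$. Fix $x$, put $D=2^m$ and $\delta=2^{-2^{r(n)}}$, and let $0\preceq C\preceq I$ be the accepting operator on the three proof registers. Define the $D\times D$ matrix
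\[
M(\rho,\tau)=\tr_{1,3}\bigl[C(\rho\otimes I\otimes\tau)\bigr],
\]
so that proofs $\rho,\sigma,\tau$ are accepted with probability $\tr[M(\rho,\tau)\sigma]$. The map $M$ is bilinear and sends positive semidefinite pairs to positive semidefinite matrices. For states, $M(\rho,\tau)\preceq I$. Applying the minimax theorem for each fixed $\rho$, the value of the game is
\begin{equation}\label{eq:value}
\max_\rho\min_\sigma\max_\tau\tr[M(\rho,\tau)\sigma]=\max_{\rho,\tau}\lambda_{\min}\bigl(M(\rho,\tau)\bigr).
\end{equation}

\emph{The machine.} Let $b=2^{r(n)}+7m+6$. Guess $D\times D$ matrices $X,Y,Z$ whose entries have real and imaginary parts in $[-1,1]\cap2^{-b}\mathbb{Z}$. Check that the Frobenius norms satisfy $\|X\|_F,\|Y\|_F\le1$. For
\[
E=M(XX^\dagger,YY^\dagger)-cI-ZZ^\dagger,
\]
estimate $\|E\|_F$ to within $\delta/4$, and accept if the estimate is at most $\delta/2$. This takes exponential time: $C$ is a block of a product of polynomially many explicit matrices of exponential dimension, and exponentially many bits of precision suffice.

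\emph{Completeness.} If $x\in A_{\rm yes}$, then (\ref{eq:value}) gives states with $M(\rho,\tau)\succeq cI$. The positive square roots $X,Y,Z$ of $\rho$, $\tau$ and $M(\rho,\tau)-cI$ give $E=0$ and $\|X\|_F=\|Y\|_F=1$. Their entries have modulus at most $1$. Round all real and imaginary parts toward zero to $b$ bits. This increases no modulus and moves each entry by at most $2^{1-b}$. Apart from a constant, an entry of $E$ consists of $D^6$ monomials of degree four and $D$ of degree two, with coefficients of modulus at most $1$. So after rounding,
\[
\|E\|_F\le D\,(4D^6+2D)\,2^{1-b}\le\delta/4,
\]
and the machine accepts.

\emph{Soundness.} If the machine accepts, then $\|E\|_F<\delta\le c-s$, so $M(XX^\dagger,YY^\dagger)\succeq cI+E\succ sI$. As $XX^\dagger$ and $YY^\dagger$ have trace at most $1$, there are states $\rho\succeq XX^\dagger$ and $\tau\succeq YY^\dagger$. Bilinearity and positivity give $M(\rho,\tau)\succ sI$. Thus (\ref{eq:value}) exceeds $s$, and $x\notin A_{\rm no}$.
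\end{proof}

As in~\cite{GSSSY}, the containment is an equality when small gaps are allowed, by Pereszl\'enyi's theorem that $\QMA(2)$ with exponentially small gap equals $\NEXP$~\cite{Per12}.

\section{The Karp--Lipton type theorem}\label{sec:kl}

\begin{proof}[Proof of Theorem~\ref{thm:kl}]
By complementation, it suffices to show $\QCPi_2\subseteq\QCSi_2$. Let $A\in\QCPi_2(c,s)$ with $c-s\geq1/\poly(n)$, and put $\eta=(c-s)/(2m)$. For a string $w$ of length $j\le m$, let $\val(x,u,w)$ be the maximum of $p(x,u,v)$ over all $v\in\bits^m$ that extend $w$. Define a promise problem $B$ on triples $(x,u,w)$ by
\[
\text{YES: }\ \val\ge c-(j-1)\eta,\qquad\qquad\text{NO: }\ \val\le c-j\eta .
\]
Then $B\in\QCMA$: the witness is $v$, and $O(\eta^{-2})$ runs of the verifier distinguish the two thresholds. By hypothesis and majority voting, polynomial-size circuits decide $B$ with error at most $\eta/2$.

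From them build a circuit $W$ that, on input $(x,u)$, starts with $w$ empty and performs $m$ rounds. In each round it tests $(x,u,w0)$, and appends $0$ to $w$ if the answer is yes and $1$ otherwise. Except with probability $m\eta/2=(c-s)/4$, no test that satisfies the promise is answered wrongly.

Suppose this event holds and $x\in A_{\rm yes}$. We claim that $\val(x,u,w)\ge c-j\eta$ after round $j$. For $j=0$ this is completeness. If round $j$ answers yes, its query was not a NO instance, so $\val(x,u,w0)>c-j\eta$. If it answers no, its query was not a YES instance, so $\val(x,u,w0)<c-(j-1)\eta\le\val(x,u,w)$. In that case $\val(x,u,w1)=\val(x,u,w)$. This proves the claim, so $W$ outputs a $v$ with $p(x,u,v)\ge(c+s)/2$.

The $\QCSi_2$ verifier takes the description of a circuit as its existential proof and $u$ as its universal proof. It runs the circuit on $(x,u)$, measures $v$, and runs the original verifier on $(x,u,v)$. For $x\in A_{\rm yes}$, the circuit $W$ achieves acceptance probability at least $(c+s)/2-(c-s)/4=s+(c-s)/4$ for every $u$. For $x\in A_{\rm no}$, some $u$ has $p(x,u,v)\le s$ for all $v$, and this $u$ holds every circuit to at most $s$. Hence $A\in\QCSi_2$.
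\end{proof}

\end{document}
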